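\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\renewcommand{\P}{\mathscr{P}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\KH}{\mathscr{H}}
\newcommand{\KN}{\mathscr{N}}
\newcommand{\qA}{\A/Y}
\newcommand{\pr}{\bar p}
\newcommand{\zero}{\hat 0}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
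\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\Poin}{Poin}
\DeclareMathOperator{\codim}{codim}

\title{M-ideals of arbitrary rank and fibrations of abelian arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all quotient maps of Lie groups that restrict to a fibration on the complement of an essential abelian arrangement. Those with connected kernel are in bijection with the M-ideals of the poset of layers. This proves a conjecture of Bibby and Delucchi together with its converse, and extends their fibration theorem from corank one to every rank. We compute the homological monodromy of these bundles and characterize combinatorially when it is unipotent. The bundles have sections when the Lie group is noncompact, while a supersolvable elliptic arrangement shows that sections can fail to exist in general.
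\end{abstract}

\maketitle

\section{Introduction}

Forgetting any number of points of a configuration on a manifold defines a fiber bundle, by a theorem of Fadell and Neuwirth \cite{FN}. For complements of complex linear hyperplane arrangements, the role of these maps is played by projections along modular elements of the intersection lattice. Terao \cite{Terao} proved that such a projection is a bundle when its fibers are one-dimensional, and so identified the fiber-type arrangements of Falk and Randell \cite{FR} with the supersolvable ones. Paris \cite{Paris} proved local triviality for modular elements of any rank. Falk and Proudfoot \cite{FP} described the fiber and the monodromy, and noted that modularity is equivalent to the fibers having constant combinatorial type.

Bibby and Delucchi \cite{BD} carried Terao's theorem over to \emph{abelian arrangements}. These live in $T=\G^n$, where $\G=(S^1)^d\times\R^v$, and include toric and elliptic arrangements. The intersection lattice is replaced by the poset of layers $\P(\A)$, and modular elements by certain order ideals called \emph{M-ideals} (Definition~\ref{def:M}). A closed connected subgroup $Y\subseteq T$ determines the subarrangement $\A_Y$ of $Y$-invariant members of $\A$, an arrangement $\qA$ in $T/Y$, and a surjection of complements
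\[\pr\colon M(\A)\to M(\qA).\]
Call $Y$ \emph{admissible} if it is a coordinate subgroup $\G^k$ after an integral change of coordinates. For admissible $Y$ with $k=1$, the map $\pr$ is a bundle exactly when $\P(\A_Y)$ is an M-ideal of corank one \cite[Theorem 3.3.1]{BD}. Bibby and Delucchi conjectured that M-ideals of all ranks give bundles, with fibers that are complements of affine abelian arrangements \cite[Remark 3.3.4]{BD}. The later study of these bundles by Bibby, Cohen and Delucchi \cite{BCD} also takes place in corank one.

We prove the conjecture, and we show that no other subgroup, admissible or not, gives a fibration. Our arrangements are allowed to be affine throughout: their members need not pass through the identity.

\begin{introthm}[Fibration Theorem, Theorems~\ref{thm:fib} and~\ref{thm:betti}]\label{thm:A}
Let $\A$ be an essential abelian arrangement in $T$ and let $Y$ be any closed connected subgroup of $T$. The following are equivalent.
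\begin{enumerate}
\item $\P(\A_Y)$ is an M-ideal of $\P(\A)$ whose maximal elements are cosets of $Y$.
\item $\pr$ is a smooth fiber bundle.
\item $\pr$ is a Serre fibration.
\item $Y$ is admissible and all fibers of $\pr$ have the same Betti numbers.
\end{enumerate}
Every M-ideal, of any rank, arises from exactly one such $Y$. The fiber is the complement of an abelian arrangement whose poset of layers is determined by $\P(\A)$ and the M-ideal.
\end{introthm}

More precisely, for any surjective homomorphism $T\to B$ we find all open subsets of $B$ over which $M(\A)$ fibers (Theorem~\ref{thm:locus}). Paris obtains local triviality by compactifying the fibers and applying Thom's isotopy lemma. We avoid compactifications by lifting vector fields with bounded norm. For the converse, the fibers of a general homomorphism need not be complements of abelian arrangements, and they can all be diffeomorphic when the map is not a fibration (Example~\ref{ex:wild}). We instead find an obstruction in a resolution of the constant sheaf on $M(\A)$. Since the theorem covers all subgroups, in the elliptic case it covers all algebraic maps.

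\begin{introcor}[Corollary~\ref{cor:elliptic}]
Let $\A$ be an essential elliptic arrangement. Every algebraic map from $M(\A)$ onto a Zariski open subset of an abelian variety that is a fibration with connected fibers is, up to isomorphism, the bundle of an M-ideal.
\end{introcor}

\medskip

Bibby and Delucchi ask how the fundamental group of the base acts on the cohomology of the fiber \cite[Question 5.3.8]{BD}. For hyperplanes the action is trivial \cite{FR,FP}. In corank one the bundles are pulled back from spaces of partially ordered configurations, which for toric arrangements describes the monodromy by braids \cite{BCD}. We give an answer in every rank.

\begin{introthm}[Monodromy, Theorems~\ref{thm:mono} and~\ref{thm:compact}]
Let $F$ be the fiber of the bundle of an M-ideal, and let $\dim\G\geq2$. The action of $\pi_1(M(\qA))$ on $H_*(F;\Z)$ factors through the free abelian group $\pi_1(T/Y)$. If $\G$ is noncompact, then $H_*(F;\Z)$ is an explicit permutation module. If $\G$ is compact, then $\xi\in\pi_1(T/Y)$ acts on $H_*(F;\R)$ by $\sigma_\xi\exp(N_\xi)$, where $\sigma_\xi$ permutes the layers of the fiber and $N_\xi$ is an explicit nilpotent operator.
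\end{introthm}

For compact $\G$ we obtain the formula with real coefficients only.

In corank one, factorization theorems hold for the \emph{TM-ideals} of \cite{BD}. In higher corank that notion is too weak (Example~\ref{ex:TM}). We replace it by that of a \emph{strict} M-ideal (Definition~\ref{def:strict}), which agrees with it in corank one and is necessary as well as sufficient.

\begin{introthm}[Strict M-ideals, Theorem~\ref{thm:factor}, Corollaries~\ref{cor:unip} and~\ref{cor:FN}]
Let $\dim\G\geq2$. For the bundle of an M-ideal $\Q$, the following are equivalent.
\begin{enumerate}
\item $\Q$ is strict.
\item The characteristic polynomial of $\P(\A)$ is the product of those of the base and the fiber.
\item The monodromy on $H_*(F;\QQ)$ is unipotent.
\end{enumerate}
For noncompact $\G$ they are equivalent to $\Poin(M(\A))=\Poin(M(\qA))\Poin(F)$. In corank one they are equivalent to the bundle being a pullback of a Fadell--Neuwirth bundle.
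\end{introthm}

\medskip

Finally, we consider sections. These were constructed for hyperplanes in \cite{Paris} and for TM-ideals of corank one in \cite{BD}, where the case of other M-ideals was left open. In corank one, \cite[\S3.1]{BCD} gives sections for noncompact $\G$ and under a connectedness assumption for compact $\G$. Some assumption is indeed needed.

\begin{introthm}[Sections, Theorem~\ref{thm:section} and Proposition~\ref{prop:nosection}]
The bundle of an M-ideal has a section if $\G$ is noncompact or the M-ideal is strict. For any M-ideal and $\dim\G\geq2$, the space $M(\A)$ is a $K(\pi,1)$ if and only if the base and the fiber are. There is a supersolvable elliptic arrangement with a bundle that has no section, and whose fundamental group is not an iterated semidirect product of finitely generated free groups.
\end{introthm}

\setcounter{tocdepth}{1}
\tableofcontents

\section{M-ideals in posets of layers}

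After fixing terminology for posets and arrangements, we translate the definition of an M-ideal into a transversality condition on a subgroup (Proposition~\ref{prop:M}).

\subsection{Posets}
All posets are finite, ranked, and have a minimum $\zero$. Such a poset $\P$ is \emph{locally geometric} if each $\P_{\leq x}$ is a geometric lattice. We write $x\vee y$ for the \emph{set} of minimal upper bounds of $x$ and $y$, and $x\lessdot y$ when $y$ covers $x$. An order ideal is \emph{join-closed} if it contains all minimal upper bounds of its subsets, and \emph{pure} if its maximal elements have equal rank. An element $y$ of a geometric lattice is \emph{modular} if $\rk y+\rk w=\rk(y\vee w)+\rk(y\wedge w)$ for every $w$.

\begin{definition}[{\cite[Definition 2.4.1]{BD}}]\label{def:M}
A pure, join-closed order ideal $\Q$ of a locally geometric poset $\P$ is an \textbf{M-ideal} if
\begin{itemize}
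\item[(M1)] $\Q$ contains every atom $a$ such that $a\vee y=\emptyset$ for some $y\in\Q$, and
\item[(M2)] for each maximal $x\in\P$, some maximal element of $\Q$ is a modular element of $\P_{\leq x}$.
\end{itemize}
We write $\Q^\perp$ for the set of elements of $\P$ that lie above no atom of $\Q$.
\end{definition}

The poset $\P$ is \emph{supersolvable} if there is a chain $\{\zero\}=\Q_0\subset\dots\subset\Q_n=\P$ in which $\Q_i$ has rank $i$ and is an M-ideal of $\Q_{i+1}$. We write $\mu(x)=\mu(\zero,x)$ for the M\"obius function and $\chi_\P(t)=\sum_x\mu(x)t^{\rk\P-\rk x}$ for the characteristic polynomial. In a locally geometric poset, $(-1)^{\rk x}\mu(x)>0$ by Rota's sign theorem.

\subsection{Arrangements}\label{sec:arr}
Let $T$ be a connected abelian Lie group, written additively. A \emph{flat} is a coset $X$ of a closed connected subgroup. Its \emph{direction} $\tau X\subseteq\tau T$ is the Lie algebra of that subgroup. We will use two elementary facts.
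\begin{itemize}
\item If flats $X$ and $Z$ satisfy $\tau X+\tau Z=\tau T$, then they meet, because the sum of the two subgroups is open and hence equal to $T$.
\item If $X\not\subseteq Z$, then $X\cap Z$ is nowhere dense in $X$. Consequently the indicator functions $\ind_X$ of distinct flats are linearly independent.
\end{itemize}

\begin{definition}
An \textbf{arrangement} in $T$ is a finite set $\A$ of flats of the same codimension $D\geq1$ such that, for all $S\subseteq\A$, the codimension of $\bigcap_{H\in S}\tau H$ is a multiple of $D$ and $\bigcap_{H\in S}H$ has finitely many components. These components, including $T$, are the \textbf{layers}. Ordered by reverse inclusion, they form the poset $\P=\P(\A)$. The \textbf{complement} is $M=M(\A)=T\setminus\bigcup_{H\in\A}H$. We call $\A$ \textbf{essential} if $\bigcap_{H\in\A}\tau H=0$.
\end{definition}

This includes all real and complex affine hyperplane arrangements, as well as our main class of examples.

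\begin{definition}
Let $\G=(S^1)^d\times\R^v$ with $D=d+v\geq1$, let $\Gamma\cong\Z^n$, and let $T=\Hom(\Gamma,\G)$. An \textbf{abelian arrangement} is a finite set of components of sets $\{t\in T: t(\alpha)=g\}$ with $0\neq\alpha\in\Gamma$ and $g\in\G$. It is \emph{toric} if $\G=\C^\times$ and \emph{elliptic} if $\G$ is a complex elliptic curve. A subgroup of $T$ is \textbf{admissible} if it equals $\Hom(\Gamma/\Lambda,\G)$ for a direct summand $\Lambda\subseteq\Gamma$.
\end{definition}

For any subgroup $\Lambda\subseteq\Gamma$, the group $\Hom(\Gamma/\Lambda,\G)$ is the product of a finite group and an admissible subgroup. So abelian arrangements are arrangements, their layers are cosets of admissible subgroups, and two admissible subgroups intersect in finitely many cosets of a third. The sum of the admissible subgroups given by $\Lambda$ and $\Lambda'$ is the one given by $\Lambda\cap\Lambda'$.

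Now let $\A$ be any arrangement. For a layer $X$ and $H\in\A$, divisibility of codimensions gives
\begin{equation}\label{eq:dich}
\tau X\subseteq\tau H\qquad\text{or}\qquad\tau X+\tau H=\tau T.
\end{equation}
In the first case $H$ contains $X$ or misses it. In the second it meets $X$ in smaller layers. Hence the maximal layers of an essential arrangement are points.

The map $Z\mapsto\tau Z$ identifies $\P_{\leq X}$ with the lattice of intersections of the $\tau H$ with $H\supseteq X$. By \eqref{eq:dich} this lattice is geometric, with $\rk Z=(\codim Z)/D$. Joins in it correspond to intersections of directions, and $\tau Z+\tau W\subseteq\tau(Z\wedge W)$. Counting dimensions, we get
\begin{equation}\label{eq:mod}
Z\text{ is modular in }\P_{\leq X}\iff\tau Z+\tau W=\tau(Z\wedge W)\text{ for all }W\leq X.
\end{equation}
The layers through a point $t$ form an interval $\P_{\leq X(t)}$, and $X(t)=T$ exactly when $t\in M$. Therefore
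\begin{equation}\label{eq:ind}
\ind_M=\sum_{X\in\P}\mu(X)\ind_X.
\end{equation}

\subsection{M-ideals and subgroups}
Let $p\colon T\to B$ be a surjective homomorphism of Lie groups. For $S\subseteq T$, $V\subseteq B$ and $b\in B$ we write $S_V=S\cap p^{-1}(V)$ and $S_b=S\cap p^{-1}(b)$. Following \cite{Terao,BD}, a layer $X$ is \emph{horizontal} if $p(X)=B$, or equivalently if $dp(\tau X)=\tau B$. The horizontal layers form an order ideal $\Hor\subseteq\P$, which for us includes $T$. For $X\in\Hor$ the map $X\to B$ is, up to translation, a surjective homomorphism, and hence a fiber bundle.

Suppose now that $B=T/Y$ for a closed connected subgroup $Y$. Put
\[\A_Y=\{H\in\A:\tau Y\subseteq\tau H\},\qquad\qA=\{p(H):H\in\A_Y\}.\]
Then $\qA$ is an arrangement in $B$, and $p$ identifies its poset of layers with
\[\P(\A_Y)=\{X\in\P:\tau Y\subseteq\tau X\},\]
a join-closed order ideal of $\P$. A coset of $Y$ misses $M$ only if it lies in a member of $\A_Y$. So $p$ restricts to a surjection $\pr\colon M(\A)\to M(\qA)$. For $X\in\P$, let $X^Y$ be the join in $\P_{\leq X}$ of the members of $\A_Y$ that contain $X$.

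The next statement extends the familiar fact that an element of an intersection lattice is modular when its sum with every other element is again in the lattice; see \cite[\S2]{FP}.

\begin{proposition}\label{prop:M}
Let $\A$ be essential and let $Y$ be a closed connected subgroup. The following are equivalent.
\begin{itemize}
\item[(a)] Every layer that lies in no member of $\A_Y$ is horizontal.
\item[(b)] $X+Y=X^Y$ for every layer $X$.
\item[(c)] $\P(\A_Y)$ is an M-ideal of $\P$ whose maximal elements are cosets of $Y$.
\end{itemize}
Every M-ideal of $\P$ equals $\P(\A_Y)$ for exactly one $Y$ satisfying these conditions.
\end{proposition}
\begin{proof}
Since $X+Y\subseteq X^Y$, condition (b) says that $\tau X+\tau Y=\tau X^Y$.

(a)$\implies$(b). Let $Z$ be a complement of $X^Y$ in the geometric lattice $\P_{\leq X}$. As $Z\wedge X^Y=T$, no member of $\A_Y$ contains $Z$, so $\tau Z+\tau Y=\tau T$. Using $\tau X=\tau Z\cap\tau X^Y$ and $\tau Y\subseteq\tau X^Y$, we obtain
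\[\tau X+\tau Y=(\tau Z+\tau Y)\cap\tau X^Y=\tau X^Y.\]

(b)$\implies$(c). Every element of $\P(\A_Y)$ contains a point layer $x$, and hence the layer $x+Y=x^Y$. So the maximal elements of $\P(\A_Y)$ are these cosets, and the ideal is pure. If $H\in\A$ misses some $Z\in\P(\A_Y)$, then $\tau Y\subseteq\tau Z\subseteq\tau H$ by \eqref{eq:dich}, which gives (M1). For a point layer $x$ and $W\leq x$ we have $W\wedge x^Y=W^Y$, since both lie above the same atoms. Thus $\tau W+\tau x^Y=\tau(W\wedge x^Y)$, and (M2) follows from \eqref{eq:mod}.

(c)$\implies$(a). Let $X$ be a layer lying in no member of $\A_Y$, and choose a point layer $x\geq X$. By (M2) the coset $x+Y$ is modular in $\P_{\leq x}$. Its meet with $X$ is $T$, so $\tau X+\tau Y=\tau T$ by \eqref{eq:mod}.

Now let $\Q$ be an M-ideal. Choose a maximal $Z\in\Q$ and let $Y$ be the subgroup of which $Z$ is a coset. A member of $\A_Y$ contains $Z$ or misses it, so it belongs to $\Q$, in the second case by (M1). A member $H\notin\A_Y$ meets $Z$ in layers strictly above $Z$. As $\Q$ is join-closed, $H\notin\Q$. Thus the join-closed order ideals $\Q$ and $\P(\A_Y)$ have the same atoms, and they coincide. By purity all maximal elements of $\Q$ have the dimension of $Y$, so they are cosets of $Y$. Uniqueness is clear from (c).
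\end{proof}

We call $Y$ the \emph{subgroup of} the M-ideal $\Q=\P(\A_Y)$. Note that then $\Hor=\Q^\perp$, the arrangement $\qA$ is essential, and $Y$ is admissible if $\A$ is abelian.

\begin{example}\label{ex:uniform}
Let $\A$ in $\G^3$ be given by the vanishing of $x_1$, $x_2$, $x_3$ and $x_1+x_2+x_3$. Its poset of layers is the lattice of the uniform matroid $U_{3,4}$, which has no M-ideal of corank one. The subgroup $Y=\{x_1=0\}$ satisfies (a). The fiber of $\pr$ over $b\neq0$ is $\{(x_2,x_3):x_2\neq0,\ x_3\neq0,\ x_2+x_3\neq-b\}$.
\end{example}

\section{Fibrations of arrangement complements}

This section proves Theorem~\ref{thm:A}. Up to and including Theorem~\ref{thm:locus}, $\A$ is any arrangement and $p\colon T\to B$ is any surjective homomorphism of Lie groups. We set
\[\Sigma=\bigcup_{X\in\P\setminus\Hor}p(X).\]
This version of Terao's bad set need not be closed. Fix invariant Riemannian metrics on $T$ and $B$. A \emph{ball} centered at $b\in B$ is the diffeomorphic image under $\xi\mapsto b+\exp\xi$ of an open round ball around $0\in\tau B$.

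\subsection{Local triviality}
We adapt Ehresmann's method of lifting vector fields. Properness is replaced by a bound on the lifts, which holds because there are only finitely many layers.

\begin{proposition}\label{prop:triv}
Let $V$ be a ball centered at $b$ and disjoint from $\Sigma$. There is a diffeomorphism $V\times T_b\to T_V$ over $V$ that carries $V\times H_b$ onto $H_V$ for every $H\in\A$. In particular, it carries $V\times M_b$ onto $M_V$.
\end{proposition}
\begin{proof}
For each $X\in\Hor$ choose a linear right inverse $s_X\colon\tau B\to\tau X$ of $dp$, and put
\[O_X=T_V\setminus\bigcup_{H\not\supseteq X}H.\]
If $t\in T_V$, then $X(t)$ is horizontal and $t\in O_{X(t)}$. So the $O_X$ form a finite open cover of $T_V$. Let $(\rho_X)$ be a smooth partition of unity subordinate to it. For $\xi\in\tau B$ define a vector field on $T_V$ by
\[\tilde\xi(t)=\sum_{X\in\Hor}\rho_X(t)\,s_X(\xi).\]
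It lifts $\xi$, depends linearly on $\xi$, and has norm at most $\max_X|s_X(\xi)|$. If $t\in H$ and $\rho_X(t)\neq0$, then $X\subseteq H$, so $s_X(\xi)\in\tau H$. Hence $\tilde\xi$ is tangent to every $H\in\A$.

Let $\xi$ lie in the round ball that parametrizes $V$. An integral curve of $\tilde\xi$ starting in $T_b$ covers the path $s\mapsto b+\exp(s\xi)$ and has bounded speed. Since $T$ is complete, for $0\leq s\leq1$ the curve stays in a compact subset of $T_V$, and so it is defined up to time one. The same holds for integral curves of $-\tilde\xi$ starting over $b+\exp\xi$. Sending $(b+\exp\xi,t)$ to the image of $t$ under the time-one flow of $\tilde\xi$ therefore gives a diffeomorphism $V\times T_b\to T_V$ over $V$. Both flows preserve each closed submanifold $H_V$, because the fields are tangent to it.
\end{proof}

\subsection{A complex of sheaves}\label{sec:sheaves}
For a locally closed $S\subseteq T$, let $\Z_S$ be the constant sheaf on $S$ extended by zero. We write $H_c^*$ for (hyper)cohomology with compact supports. The functors $R^ip_!$ commute with base change, so their stalks are the groups $H_c^i$ of the fibers. For an oriented manifold $O$, Poincar\'e duality $H^i_c(O)\cong H_{\dim O-i}(O)$ is natural for open inclusions. See \cite{Iversen} for these facts. All flats are orientable.

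We recall the following from \cite{OS} and \cite[\S3.1]{OT}. The integral Orlik--Solomon algebra of a geometric lattice is a direct sum $\bigoplus_xA_x$, where $A_x$ is free of rank $|\mu(x)|$. Its differential $\partial$ maps $A_x$ to $\bigoplus_{w\lessdot x}A_w$, and both $A_x$ and this map depend only on the interval below $x$. If the lattice has positive rank, then $\partial$ is acyclic.

For a layer $X$ put $\Omega_X=\Hom(A_X,\Z)$. For $X\lessdot X'$ let $\delta_{X'X}\colon\Omega_X\to\Omega_{X'}$ be the transpose of the corresponding component of $\partial$. Define a complex of sheaves on $T$ by
\[\K^j=\bigoplus_{\rk X=j}\Z_X\otimes\Omega_X,\]
where the differential has as components the restriction maps $\Z_X\to\Z_{X'}$ tensored with $\delta_{X'X}$. Its stalk at $t$ is dual to the Orlik--Solomon complex of $\P_{\leq X(t)}$. Hence $\Z_M\to\K$ is a quasi-isomorphism. Resolutions of this kind are well known, see \cite{Looijenga,Petersen}, and they are dual to the models of \cite{Bibby,Dupont,BR}.

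Since $\Hor$ is an order ideal, the summands with $X\notin\Hor$ form a subcomplex $\KN$. We obtain an exact sequence
\begin{equation}\label{eq:ses}
0\to\KN\to\K\to\KH\to0,
\end{equation}
where $\KH$ consists of the summands with $X\in\Hor$.

\begin{lemma}\label{lem:hor}
Each $R^ip_!\KH$ is a local system on all of $B$, and its stalk at $b\notin\Sigma$ is $H^i_c(M_b)$. For any balls $V'\subseteq V$ in $B$, the map $H^*_c(T_{V'};\KH)\to H^*_c(T_V;\KH)$ is an isomorphism.
\end{lemma}
\begin{proof}
For $X\in\Hor$ the map $X\to B$ is a fiber bundle. So $R^ip_!\Z_X$ is a local system. Moreover $X_{V'}\to X_V$ is a homotopy equivalence, and by duality it induces an isomorphism on $H_c^*$. Both properties pass to $\KH$ by filtering it by degree: the first because local systems are closed under kernels, cokernels and extensions, and the second by the five lemma. If $b\notin\Sigma$, then $\KN$ vanishes on $T_b$, which gives the stalk.
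\end{proof}

\subsection{The fibration theorem}

\begin{theorem}\label{thm:locus}
For an open set $U\subseteq B$, the following are equivalent.
\begin{enumerate}
\item $U\cap\Sigma=\emptyset$.
\item $M_U\to U$ is a smooth fiber bundle.
\item $M_U\to U$ is a Serre fibration.
\item $H_*(M_{V'};\Z)\to H_*(M_V;\Z)$ is an isomorphism for all balls $V'\subseteq V\subseteq U$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:triv} gives (1)$\implies$(2), and (2)$\implies$(3)$\implies$(4) are standard. Assume (4), and suppose that some ball $V\subseteq U$ meets $\Sigma$. Among the non-horizontal layers that meet $T_V$, choose one $X$ of minimal rank $r$. Let $C$ be a component of $X_V$.

Identify $V$ with a round ball in $\tau B$. As $C$ is connected, $p(C)$ lies in a translate of the proper subspace $dp(\tau X)$. We can therefore choose a ball $V'\subseteq V$ that misses $p(C)$.

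By (4) and duality, $H_c^*(T_{V'};\K)\to H_c^*(T_V;\K)$ is an isomorphism. By Lemma~\ref{lem:hor} and \eqref{eq:ses}, the same is then true for $\KN$. On $T_V$ the complex $\KN$ vanishes in degrees below $r$, so there is an exact sequence
\[0\to\KN^{>r}\to\KN\to\KN^r[-r]\to0.\]
Put $q=\dim T-(D-1)r$. A layer of rank $j$ has dimension $\dim T-Dj$. Thus $H^i_c(T_V;\KN^j[-j])$ vanishes for $i>\dim T-(D-1)j$, and this bound is at most $q$ when $j>r$. It follows that $H_c^{q+1}(T_V;\KN^{>r})=0$, so that
\[H^q_c(T_V;\KN)\longrightarrow H_c^{q-r}(T_V;\KN^r)\cong\bigoplus_{Z\notin\Hor,\ \rk Z=r}H_0(Z_V)\otimes\Omega_Z\]
is surjective. This map commutes with passing from $V'$ to $V$, which is an isomorphism on the left-hand side. Looking at the summand of $X$, we find that
\[H_0(X_{V'})\otimes\Omega_X\to H_0(X_V)\otimes\Omega_X\]
is surjective. But $\Omega_X$ is a nonzero free abelian group, and the component $C$ of $X_V$ does not meet $X_{V'}$. This contradiction proves (1).
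\end{proof}

To describe the fiber, let $\Q$ be an M-ideal, choose a maximal $y_0\in\Q$, and define
\[\F=\{(X,Z):X\in\Q^\perp,\ Z\in X\vee y_0\}\subseteq\P\times\P\]
with the componentwise order. For $b\in M(\qA)$, let $\A_b$ be the set of components of the $H_b$ with $H\notin\A_Y$. We identify $T_b$ with $Y$ by a translation.

\begin{theorem}[Fibration Theorem]\label{thm:fib}
Let $\A$ be an essential arrangement and let $Y$ be a closed connected subgroup. The following are equivalent.
\begin{enumerate}
\item $Y$ is the subgroup of an M-ideal $\Q$ of $\P(\A)$.
\item $\pr\colon M(\A)\to M(\qA)$ is a smooth fiber bundle.
\item $\pr$ is a Serre fibration.
\end{enumerate}
In this case the fiber over $b$ is the complement of the essential arrangement $\A_b$, which is abelian if $\A$ is, and $\P(\A_b)\cong\F$.
\end{theorem}
\begin{proof}
A layer meets $p^{-1}(M(\qA))$ if and only if it lies in no member of $\A_Y$. So $M(\qA)\cap\Sigma=\emptyset$ is condition (a) of Proposition~\ref{prop:M}, and the equivalence follows from Theorem~\ref{thm:locus}.

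Assume that these conditions hold. The members of $\A_b$ have directions $\tau H\cap\tau y_0$. These satisfy the divisibility condition in $\tau Y$, and their intersection is zero. The components of intersections of members of $\A_b$ are the components $Z$ of the sets $X_b$ with $X\in\Hor$. Such a $Z$ determines $X$ as the smallest layer containing it. Indeed, that layer is horizontal and is contained in $X$, and like $X$ it has dimension $\dim Z+\dim B$. Hence $\P(\A_b)$ is the poset of pairs $(X,Z)$ with $X\in\Hor$ and $Z\in\pi_0(X_b)$.

This poset of pairs makes sense for every $b\in B$. The sets $\pi_0(X_b)$ form covering spaces of $B$, compatibly with inclusions of layers, so transport along a path shows that its isomorphism type does not depend on $b$. At the point $p(y_0)$ we have $X_b=X\cap y_0$, and the poset is $\F$. In particular it is finite. If $\A$ is abelian, then $Y$ is admissible and the equations of the $H\notin\A_Y$ restrict to equations of the same form on $T_b$.
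\end{proof}

Applying the theorem along a chain of subgroups recovers the characterization of fiber-type arrangements in \cite[Theorem A]{BD}, with no admissibility assumption on the kernels. Disconnected kernels are also easy to include.

\begin{corollary}
Let $\A$ be essential, and let $K\subseteq T$ be a closed subgroup with identity component $Y$. The map $M(\A)\to T/K$ is a Serre fibration, or equivalently a fiber bundle, over its image if and only if $Y$ is the subgroup of an M-ideal and the union of the members of $\A_Y$ is $K$-invariant.
\end{corollary}
\begin{proof}
The quotients by $K$ and by $Y$ have the same horizontal layers. By Theorem~\ref{thm:locus}, the condition is that every layer meeting $M+K$ be horizontal. Now $M+K$ contains $M+Y=M(\A_Y)$, and no member of $\A_Y$ is horizontal. So the condition holds exactly when $M+K=M(\A_Y)$ and Proposition~\ref{prop:M}(a) holds.
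\end{proof}

\begin{corollary}\label{cor:elliptic}
Let $\A$ be an essential elliptic arrangement and let $f\colon M(\A)\to B$ be a dominant morphism to an abelian variety. Suppose that $f$ is a Serre fibration over its image, with connected fibers. Then $f=\pr$ under an isomorphism of varieties $B\cong T/Y$, where $Y$ is the subgroup of an M-ideal.
\end{corollary}
\begin{proof}
A rational map between abelian varieties is defined everywhere, and it is a homomorphism followed by a translation \cite[Theorem 3.1 and Corollary 2.2]{Milne}. Let $Y$ be the kernel of this surjective homomorphism. Every component of a general coset of $Y$ meets $M(\A)$, so $Y$ is connected. Now apply Theorem~\ref{thm:fib}.
\end{proof}

\subsection{Betti numbers of the fibers}
In this subsection $\A$ is an essential abelian arrangement, $Y\cong\G^k$ is any admissible subgroup, and $B=T/Y$.

\begin{lemma}\label{lem:split}
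If $v>0$, there are isomorphisms of local systems on $B$
\[R^ip_!\KH\cong\bigoplus_{X\in\Hor}R^{i-\rk X}p_!\Z_X\otimes\Omega_X.\]
\end{lemma}
\begin{proof}
The decomposition $\G=(S^1)^d\times\R^v$ splits $T$, $B$, $p$ and every layer into a compact part and an affine part; write $X=X^c\times X^a$. Fix a point $e\in B^a$. It suffices to construct the isomorphism over the deformation retract $B'=B^c\times\{e\}$ of $B$.

For $X\in\Hor$ we have $X_{B'}=X^c\times E_X$, where $E_X$ is an affine space of dimension $v(k-\rk X)$. Since $v>0$, the spaces $E_{X'}$ with $X<X'\in\Hor$ are proper subspaces of $E_X$. Choose a nonempty open ball $E_X^\circ\subseteq E_X$ that misses all of them. Then $\Z_{X^c\times E_X^\circ}$ is a subsheaf of $\Z_{X_{B'}}$ on which all the restriction maps of $\KH$ vanish. Thus
\[\bigoplus_{X\in\Hor}\Z_{X^c\times E^\circ_X}\otimes\Omega_X[-\rk X],\]
with zero differential, is a subcomplex of the restriction of $\KH$ to $T_{B'}$. Since $H_c^*(E_X^\circ)\to H_c^*(E_X)$ is an isomorphism, the inclusion induces an isomorphism on $R^*p_!$ for each term. Hence it does so for the complexes.
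\end{proof}

For $Y=T$ the lemma and duality give the formula of \cite{LTY} and \cite[Corollary 4.3]{BPP}:
\begin{equation}\label{eq:poin}
\Poin(M(\A),t)=\sum_{X\in\P}|\mu(X)|\,t^{(D-1)\rk X}(1+t)^{d(n-\rk X)}\qquad(v>0).
\end{equation}
In particular the total Betti number is $(-1)^n\chi_\P(-2^d)$. If $v=0$, the layers of positive dimension are compact tori, and the resolution $\K$ shows that the Euler characteristic of $H_c^*(M(\A))$ is $\chi_\P(0)$.

\begin{theorem}\label{thm:betti}
If $Y$ is the subgroup of an M-ideal, then all fibers of $\pr$ have the same Betti numbers. Otherwise, the Betti numbers of the fibers are not locally constant on $M(\qA)$.
\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:hor} and duality. For the second, note that for every $b\in M(\qA)$ the set $\A_b$ is an essential abelian arrangement in $\G^k$ with complement $M_b$. Let $\chi_b$ be its characteristic polynomial. For each layer $X$ the image $p(X)$ is a flat, and for $b\in p(X)$ the set $X_b$ consists of $c_X$ copies of $\G^{e(X)}$, with $c_X\geq1$ and $e(X)$ independent of $b$. Compare \eqref{eq:ind} for $\A_b$ with the restriction to $T_b$ of \eqref{eq:ind} for $\A$. Linear independence of indicator functions gives
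\[\chi_b(t)=\sum_{X:\ b\in p(X)}\mu(X)\,c_X\,t^{e(X)}.\]

Suppose that Proposition~\ref{prop:M}(a) fails. Let $W$ be maximal under inclusion among those images of non-horizontal layers that meet $M(\qA)$. Choose $b\in W\cap M(\qA)$ outside all images of layers that do not contain $W$. Then the layers that meet $T_b$ are the horizontal ones and those with image $W$. Here $\Sigma$ is a finite union of proper flats, so there are points $b'\notin\Sigma$ arbitrarily close to $b$. For these,
\[\chi_b(t)-\chi_{b'}(t)=\sum_{p(X)=W}\mu(X)\,c_X\,t^{e(X)}=\pm\sum_{p(X)=W}|\mu(X)|\,c_X\,(-t)^{e(X)},\]
because $\rk X+e(X)=n-(\dim W)/D$ is the same for all terms. If $v>0$, evaluating at $t=-2^d$ shows that $M_b$ and $M_{b'}$ have different total Betti numbers.

If $v=0$, it suffices to find a term with $e(X)=0$, for then the Euler characteristics differ. Let $X$ have maximal rank subject to $p(X)=W$, and suppose that $e(X)>0$. A component $Z$ of $X_b$ is a layer of the essential arrangement $\A_b$ and is not a point. So some $H\in\A$ meets $Z$ without containing it. A component of $X\cap H$ is then a layer $X'>X$ with $b\in p(X')\subseteq W$. The choice of $b$ forces $p(X')=W$, contrary to the choice of $X$.
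\end{proof}

Together with Proposition~\ref{prop:M} and Theorem~\ref{thm:fib}, this proves Theorem~\ref{thm:A}. Admissibility cannot be dropped from its condition (4).

\begin{example}\label{ex:wild}
Let $\A=\{z=0,\ w=0\}$ in $T=(\C/\Z)^2\cong(\C^\times)^2$. Let $B=\C/\Z[i]$ and $p(z,w)=w-iz$. The kernel $Y$ is the image of the line $w=iz$, so it is isomorphic to $\C$, and $\A_Y$ is empty. The fiber of $\pr$ over the class of $b\in\C$ is $\C\setminus(\Z\cup(ib+i\Z))$. Each fiber is thus the complement of an infinite closed discrete subset of the plane, and all fibers are diffeomorphic. But the point layer is not horizontal, so $\pr$ is not a fibration.
\end{example}

\section{Strict M-ideals, monodromy and sections}

Throughout this section $\A$ is an essential abelian arrangement in $\G^n$, and $\Q$ is an M-ideal with subgroup $Y\cong\G^k$. We put $B=T/Y$ and $U=M(\qA)$, fix $b\in U$, and let $F=M_b$. For $X\in\Hor=\Q^\perp$, the set $X_b$ consists of $c_X$ copies of $\G^{k-\rk X}$. Since $\A_b$ is essential, the maximal elements of $\Hor$ have rank $k$.

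\subsection{Strict M-ideals}

\begin{definition}\label{def:strict}
An M-ideal $\Q$ is \textbf{strict} if $|X\vee y|=1$ for all $X\in\Q^\perp$ and $y\in\Q$.
\end{definition}

The TM-ideals of \cite[Definition 5.1.1]{BD} are obtained by asking this only for atoms $X$. When $k=1$ the two notions agree.

Let $L=\pi_1(B)$, viewed as the kernel of $\exp\colon\tau B\to B$. Given $\xi\in L$, choose a lift $\xi_X\in\tau X$ for each $X\in\Hor$. The monodromy of $X\to B$ along $\xi$ is the translation of $X_b$ by $\exp\xi_X$. The resulting action of $L$ on $\pi_0(X_b)$ is transitive, because $X$ is connected.

\begin{lemma}\label{lem:strict}
For $X\in\Hor$ and $y\in\Q$ we have $1\leq|X\vee y|\leq c_X$. The following are equivalent: $\Q$ is strict; $c_X=1$ for all $X\in\Hor$; $c_X=1$ for all $X\in\Hor$ of rank $k$.
\end{lemma}
\begin{proof}
The elements of $X\vee y$ are the components of $X\cap y$, which is a bundle with fiber $X_b$ over the connected set $p(y)$. This gives the inequalities. The upper bound is attained when $y$ is maximal, and the first equivalence follows. Any $X\in\Hor$ contains some $X'\in\Hor$ of rank $k$. If $c_{X'}=1$, the transitive action of $L$ on $\pi_0(X_b)$ has a fixed point, so $c_X=1$.
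\end{proof}

\subsection{Factorization of polynomials}
For geometric lattices the factorization below is due to Stanley \cite{Stanley} and Brylawski \cite{Brylawski}. For semilattices, where every M-ideal is strict, it is proved by a M\"obius convolution in \cite{CLWZ}. For TM-ideals of corank one it is \cite[Theorem 5.2.1]{BD}.

\begin{theorem}\label{thm:factor}
We have
\[\chi_\P(t)=\sum_{y\in\Q}\ \sum_{X\in\Q^\perp}\mu(y)\mu(X)\,|X\vee y|\,t^{n-\rk y-\rk X}.\]
The identity $\chi_\P=\chi_\Q\chi_\F$ holds if and only if $\Q$ is strict. If $v>0$, the same is true of the identity $\Poin(M(\A))=\Poin(U)\Poin(F)$.
\end{theorem}
\begin{proof}
The non-horizontal layers miss $M(\A_Y)$. So \eqref{eq:ind}, applied to $\A$ and to $\A_Y$, gives
\[\sum_{Z\in\P}\mu(Z)\ind_Z=\ind_{M(\A_Y)}\sum_{X\in\Hor}\mu(X)\ind_X=\sum_{y\in\Q}\ \sum_{X\in\Hor}\mu(y)\mu(X)\ind_{X\cap y}.\]
As $X$ and $y$ are transverse, the components of $X\cap y$ have rank $\rk X+\rk y$. The formula now follows from linear independence of indicator functions.

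The interval below $(X,Z)$ in $\F$ is isomorphic to $\P_{\leq X}$. Hence $\chi_\Q\chi_\F$ is given by the same double sum with $c_X$ in place of $|X\vee y|$. For $s>0$ we get
\[(-1)^n(\chi_\Q\chi_\F-\chi_\P)(-s)=\sum_{y,X}|\mu(y)\mu(X)|\,\bigl(c_X-|X\vee y|\bigr)\,s^{n-\rk y-\rk X}.\]
By Lemma~\ref{lem:strict} all terms are nonnegative, and they vanish if $\Q$ is strict. If some $c_X>1$, then the term with this $X$ and $y=\zero$ is positive. For $v>0$, formula \eqref{eq:poin} turns the identity $\chi_\P=\chi_\Q\chi_\F$ into the identity of Poincar\'e polynomials. If $\Q$ is not strict, taking $s=2^d$ shows that the latter fails at $t=1$.
\end{proof}

\begin{example}\label{ex:TM}
Consider the toric arrangement with characters $(1,0,0)$, $(0,1,1)$, $(1,1,-1)$ and members $H_1,H_2,H_3$ their kernels. The pairwise intersections are connected, and the triple intersection consists of two points. The subgroup $Y=H_1$ satisfies Proposition~\ref{prop:M}(a), and $\Q=\{T,H_1\}$ is a TM-ideal that is not strict. Here $\chi_\Q=t-1$ does not even divide $\chi_\P=t^3-3t^2+3t-2$.
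\end{example}

\subsection{Monodromy}
Assume in this subsection that $D\geq2$. Then $U$ is connected and $\pi_1(U)\to L$ is surjective. An orientation of $Y$ orients all the fibers, so the isomorphism $H_i(F)\cong H_c^{Dk-i}(F)$ commutes with monodromy.

\begin{theorem}\label{thm:mono}
The action of $\pi_1(U)$ on $H_*(F;\Z)$ factors through $L$. If $v>0$, there is an isomorphism of $L$-modules
\[H_i(F;\Z)\cong\bigoplus_{X\in\Q^\perp}\Z[\pi_0(X_b)]\otimes H_{i-(D-1)\rk X}(\G^{k-\rk X};\Z)\otimes\Omega_X,\]
where $L$ permutes the basis of the first tensor factor and acts trivially on the other two.
\end{theorem}
\begin{proof}
On $T_U$ we have $\K=\KH$. So the local system formed by the groups $H_c^*(M_b)$ is the restriction to $U$ of $R^*p_!\KH$, which is a local system on $B$ by Lemma~\ref{lem:hor}. This proves the first claim. For $v>0$, Lemma~\ref{lem:split} and duality give
\[H_i(F)\cong\bigoplus_{X\in\Hor}H_{i-(D-1)\rk X}(X_b)\otimes\Omega_X.\]
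The group $L$ acts on $X_b$ by translations. A translation that preserves a component is homotopic to the identity on it, and the formula follows.
\end{proof}

Now let $v=0$. Denote by $I^q(X_b)$ the space of real $q$-forms on $X_b$ that are translation invariant on each component, and put
\[C^{j,q}=\bigoplus_{X\in\Hor,\ \rk X=j}I^q(X_b)\otimes\Omega_X,\qquad C=\bigoplus_{j,q}C^{j,q}.\]
This finite-dimensional space is graded by $j+q$. For $\xi\in L$ and $\rk X=j$, define
\begin{align*}
\delta(\omega\otimes a)&=\sum_{X\lessdot X'\in\Hor}\omega|_{X'_b}\otimes\delta_{X'X}(a),\\
N_\xi(\omega\otimes a)&=(-1)^j\sum_{X\lessdot X'\in\Hor}\bigl(\iota_{\xi_{X'}-\xi_X}\omega\bigr)\big|_{X'_b}\otimes\delta_{X'X}(a).
\end{align*}
The contraction $\iota$ makes sense because $\xi_{X'}-\xi_X$ lies in $\tau X\cap\tau Y$. The operator $N_\xi$ maps $C^{j,q}$ to $C^{j+1,q-1}$, so it is nilpotent. Let $\sigma_\xi$ act on the summand of $X$ by pushing forms forward along the translation by $\exp\xi_X$.

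\begin{theorem}\label{thm:compact}
If $v=0$, then $H_{Dk-i}(F;\R)\cong H^i(C,\delta)$. The operators $\sigma_\xi$ and $N_\xi$ commute with $\delta$, and the monodromy along $\xi\in L$ is induced by $\sigma_\xi\exp(N_\xi)$.
\end{theorem}
\begin{proof}
We have $H_c^*(F;\R)=H^*(T_b;\KH\otimes\R)$. This is computed by the double complex of differential forms on the $X_b$, with total differential $\delta+(-1)^jd$ in column $j$. The forms in $I^*(X_b)$ are closed, are preserved by restriction, and map isomorphically to $H^*(X_b;\R)$. So $(C,\delta)$ is a quasi-isomorphic subcomplex. The operator $\sigma_\xi$ commutes with $\delta$ because translation by $\exp(\xi_{X'}-\xi_X)$ acts trivially on $I^*(X_b)$.

Pull the family back along the path $\gamma(s)=b+\exp(s\xi)$, $s\in\R$. Identify the pullback of $X$ with $\R\times X_b$ by $(s,z)\mapsto z+\exp(s\xi_X)$. In these coordinates an inclusion $X'\subseteq X$ becomes
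\[(s,z)\mapsto\bigl(s,\ z+\exp(s(\xi_{X'}-\xi_X))\bigr).\]
It pulls $\omega\in I^*(X_b)$ back to $\omega|_{X'_b}+ds\wedge(\iota_{\xi_{X'}-\xi_X}\omega)|_{X'_b}$. A smooth function $c\colon\R\to C$ is an element of the de Rham double complex of the pulled-back family, and its total differential is therefore
\[\mathbf{d}c=\delta c+ds\wedge\varepsilon\,(c'-N_\xi c),\]
where $\varepsilon=(-1)^j$ in column $j$. Since $\varepsilon\delta=-\delta\varepsilon$, the identity $\mathbf d^2c=0$ for constant $c$ gives $\delta N_\xi=N_\xi\delta$.

It follows that if $\delta c_0=0$, then $c(s)=\exp(sN_\xi)c_0$ satisfies $\mathbf dc=0$. Its class defines a section of the local system $\gamma^*R^*p_!(\KH\otimes\R)$, whose value at $s=0$ is the class of $c_0$. At $s=1$ our coordinates identify $X_b$ with $X_{\gamma(1)}=X_b$ by the translation by $\exp\xi_X$. So the value there is the class of $\sigma_\xi\exp(N_\xi)c_0$.
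\end{proof}

\begin{corollary}\label{cor:unip}
The monodromy on $H_*(F;\QQ)$ is unipotent if and only if $\Q$ is strict. If $v>0$, the monodromy group of $H_*(F;\Z)$ is finite, and it is trivial if and only if $\Q$ is strict.
\end{corollary}
\begin{proof}
For $v>0$ this follows from Theorem~\ref{thm:mono} and Lemma~\ref{lem:strict}, since $L$ acts transitively on each $\pi_0(X_b)$ and a unipotent permutation matrix is the identity.

Let $v=0$. If $\Q$ is strict, then $\sigma_\xi$ is the identity and Theorem~\ref{thm:compact} applies. In general $N_\xi$ raises $j$, so the alternating sum of the traces of $\xi$ on $H_c^*(F;\R)$ equals that of $\sigma_\xi$ on $C$. Components of positive dimension contribute zero. The sum is thus
\[(-1)^k\sum_{X\in\Hor,\ \rk X=k}|\mu(X)|\cdot\#\{z\in X_b:\xi z=z\}.\]
If the monodromy is unipotent, this takes the same value for every $\xi$ as for $\xi=0$. Then $L$ acts trivially on each of these finite sets $X_b$. By transitivity they are single points, and $\Q$ is strict by Lemma~\ref{lem:strict}.
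\end{proof}

In the next statement, sufficiency is \cite[Theorem 5.3.1]{BD}, and necessity was known for toric arrangements \cite[Remark 5.3.7]{BD}.

\begin{corollary}\label{cor:FN}
Let $k=1$. The bundle $\pr$ is a pullback of a Fadell--Neuwirth bundle $\Conf_{\ell+1}(\G)\to\Conf_\ell(\G)$ if and only if $\Q$ is a TM-ideal.
\end{corollary}
\begin{proof}
If $\Q$ is a TM-ideal, the members of $\A\setminus\A_Y$ are graphs in $T\cong B\times\G$ of maps $B\to\G$. These maps take distinct values at each point of $U$, and they define the required map $U\to\Conf_\ell(\G)$. Conversely, for an ordered configuration $S\subseteq\G$ there is an exact sequence $H^{i-1}(S)\to H^i_c(\G\setminus S)\to H^i_c(\G)$ whose outer terms have trivial monodromy. So the Fadell--Neuwirth bundle and its pullbacks have unipotent monodromy, and Corollary~\ref{cor:unip} applies.
\end{proof}

\subsection{Sections and homotopy groups}
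We use the two constructions familiar from configuration spaces, as in \cite{BD,BCD}: placing a point far away, and placing it next to a puncture.

\begin{theorem}\label{thm:section}
The bundle $\pr$ has a section if $v>0$ or if $\Q$ is strict. It always has a section after pullback to a finite cover of $U$. If $D\geq2$, the sequences
\[1\to\pi_i(F)\to\pi_i(M(\A))\to\pi_i(U)\to1\]
are exact for all $i\geq1$, and $M(\A)$ is a $K(\pi,1)$ if and only if $U$ and $F$ are.
\end{theorem}
\begin{proof}
We may assume $k>0$. Let $v>0$ and write $T\cong B\times Y$. Choose $\eta\in(\R^v)^k\subseteq Y$ with $\eta(\alpha)\neq0$ for each equation $t(\alpha)=g$ defining a member of $\A\setminus\A_Y$. At the point $t=(u,\lambda\eta)$, the $\R^v$-component of $t(\alpha)-g$ is $f(u)+\lambda\eta(\alpha)$ for a continuous function $f$. So $u\mapsto(u,\lambda(u)\eta)$ is a section as soon as the continuous function $\lambda$ exceeds all the ratios $|f|/|\eta(\alpha)|$.

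For arbitrary $\G$, let $X$ be maximal in $\Hor$. Then $X_U\to U$ is a covering of degree $c_X$. A member $H\not\supseteq X$ misses $X_U$, since otherwise a component of $X\cap H$ would be horizontal. The members that contain $X$ are not in $\A_Y$. Choose a unit vector $\zeta\in\tau Y$ that lies in no $\tau H$ with $H\notin\A_Y$. There is $\epsilon_0>0$ such that each such $H$ is disjoint from $H+\exp(s\zeta)$ for $0<s\leq\epsilon_0$. For $t\in X_U$, let $\epsilon(t)$ be the minimum of $\epsilon_0$ and half the distance from $t$ to $\bigcup_{H\not\supseteq X}H$. Then
\[t\mapsto t+\exp(\epsilon(t)\zeta)\]
is a continuous map $X_U\to M(\A)$ over $U$. If $\Q$ is strict, then $c_X=1$ and this is a section.

A covering induces isomorphisms on $\pi_i$ for $i\geq2$, so $\pi_i(M(\A))\to\pi_i(U)$ is surjective for $i\geq2$. For $D\geq2$ it is also surjective for $i=1$, because $F$ is connected. The long exact homotopy sequence gives the remaining claims.
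\end{proof}

The fundamental group of a supersolvable toric arrangement is an iterated semidirect product of finitely generated free groups \cite{BCD}, and so is that of a strictly supersolvable elliptic arrangement \cite[Corollary 5.3.4]{BD}. The common generalization is false.

\begin{proposition}\label{prop:nosection}
Let $E$ be an elliptic curve, and let $\A$ be the arrangement in $E^3$ given by
\[x_1=0,\qquad x_2=0,\qquad 2z-x_1-x_2=0.\]
Then $\P(\A)$ is supersolvable, and $Y=\{x_1=x_2=0\}$ is the subgroup of an M-ideal whose bundle has no section. The group $\pi_1(M(\A))$ has no decomposition $N\rtimes G'$ in which $N$ is a nontrivial finitely generated free group.
\end{proposition}
\begin{proof}
The layers lying in no member of $\A_Y$ are $T$ and the third member of $\A$, and both are horizontal. So $\P(\A_Y)$ is an M-ideal. It is a Boolean lattice of rank two, and hence $\P(\A)$ is supersolvable.

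Let $\Phi=\pi_1(E\setminus0)$, a free group of rank two, and let $\nu\colon\Phi\to H_1(E;\Z/2)\cong(\Z/2)^2$ be the natural surjection. The three defining functions give a covering $M(\A)\to(E\setminus0)^3$. It is the pullback of multiplication by $2$ on $E$ along the sum of the coordinates. Hence
\[G:=\pi_1(M(\A))=\{(g_1,g_2,g_3)\in\Phi^3:\nu(g_1)+\nu(g_2)+\nu(g_3)=0\},\]
and $\pr$ induces the projection $G\to\Phi^2$ to the first two factors. A splitting of this projection would give a homomorphism $\varphi\colon\Phi^2\to\Phi$ with $\nu\varphi(g_1,g_2)=\nu(g_1)+\nu(g_2)$. The subgroups $\varphi(\Phi\times1)$ and $\varphi(1\times\Phi)$ would commute with each other, and each would surject onto $(\Z/2)^2$. This is impossible, because nontrivial elements of a free group have cyclic centralizers. So the projection does not split, and $\pr$ has no section.

Suppose that $G=N\rtimes G'$ as in the statement. Let $G_i$ be the intersection of $G$ with the $i$th factor of $\Phi^3$; it has index four in that factor. If some $g\in N$ has $g_i\neq1$, then $g$ does not centralize $G_i$, so $N\cap G_i$ contains a nontrivial commutator. As $N$ contains no copy of $\Z^2$, this happens for only one index $i$. By symmetry we may assume that $N\subseteq G_3$. A nontrivial finitely generated normal subgroup of a free group has finite index, so $G_3/N$ is finite. Since $G/N\cong G'$ is torsion-free, $N=G_3$. But then $G\to\Phi^2$ splits, a contradiction.
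\end{proof}

\end{document}
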